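\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\cA}[1]{\ensuremath{\mathbf{A_{#1}}}}
\newcommand{\cB}[1]{\ensuremath{\mathbf{B_{#1}}}}
\newcommand{\cC}[1]{\ensuremath{\mathbf{C_{#1}}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Orb}{Orb}

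\begin{document}

\title[Beyond odometers]{Beyond odometers: mixing homeomorphisms of the pseudo-arc with arbitrary entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\in[0,\infty]$ we construct a topologically mixing homeomorphism of the pseudo-arc with topological entropy $r$. More generally, every homeomorphism of a finite-dimensional compact metric space with exactly one periodic point is isomorphic, off sets that are null for all invariant measures, to a topologically mixing homeomorphism of the pseudo-arc. The examples of finite positive entropy due to Boro\'nski, \v Cin\v c and Oprocha are not transitive, and all their non-atomic ergodic measures factor onto an odometer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The pseudo-arc $\Ps$ is the unique nondegenerate continuum that is both arc-like and hereditarily indecomposable. Boro\'nski, \v Cin\v c and Oprocha \cite{BCO} settled a question of Barge from 1989 by showing that each $r\in[0,\infty]$ is the topological entropy of a homeomorphism of $\Ps$. For $0<r<\infty$ their examples are extensions of a homeomorphism whose orbit closures are odometers and one fixed point. They are therefore not transitive, and none of their non-atomic invariant measures is weakly mixing. The transitive homeomorphisms of $\Ps$ that we know of from the literature all have infinite entropy. This suggests two questions.

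\begin{question}\label{q:1}
Which numbers are entropies of transitive, or of topologically mixing, homeomorphisms of the pseudo-arc?
\end{question}

\begin{question}\label{q:2}
Which families of measure-preserving systems occur as the family of all invariant measures of a pseudo-arc homeomorphism?
\end{question}

Our first theorem answers Question~\ref{q:1}.

\begin{theorem}\label{thm:main}
Each $r\in[0,\infty]$ is the topological entropy of a topologically mixing homeomorphism $H_r$ of the pseudo-arc. One can choose $H_r$ with exactly two ergodic measures: the point mass at a fixed point, and a measure of full support, which is Bernoulli of entropy $r$ if $r>0$.
\end{theorem}

Every homeomorphism of $\Ps$ has a fixed point \cite{Hamilton}. We answer Question~\ref{q:2} for homeomorphisms that have no other periodic point, a class that contains the examples of \cite{BCO}. Two systems are \emph{universally isomorphic} if they become Borel conjugate after removing sets that are null for all invariant measures.

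\begin{theorem}\label{thm:universal}
Let $T$ be a homeomorphism of a finite-dimensional compact metric space with exactly one periodic point. Then $T$ is universally isomorphic to a topologically mixing homeomorphism $H$ of the pseudo-arc. Moreover, $H$ can be chosen so that every $H$-invariant measure, other than the point mass at the fixed point, has full support.
\end{theorem}

Since $\Ps$ is one-dimensional, nothing else can occur in this class. One consequence is a Jewett--Krieger theorem for the pseudo-arc, in which the only additional ergodic measure is the one forced by the fixed point.

\begin{corollary}\label{cor:JK}
Let $S$ be an ergodic automorphism of a non-atomic standard probability space $(Y,\mu)$. There is a topologically mixing homeomorphism $H$ of $\Ps$ with exactly two ergodic measures, a point mass and a measure $\nu$ of full support, such that $(\Ps,\nu,H)$ is isomorphic to $(Y,\mu,S)$. In particular $\htop(H)=h_\mu(S)$.
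\end{corollary}

Instead of spreading the measures over $\Ps$, we can keep the topology of the original system.

\begin{theorem}\label{thm:embed}
Let $T$ be a homeomorphism without periodic points of a nonempty zero-dimensional compact metric space $Z$. Then $Z$ can be embedded in $\Ps$ so that $T$ extends to a topologically mixing homeomorphism $H$ of $\Ps$ whose ergodic measures are those of $T$ and the point mass at one fixed point. In particular $\htop(H)=\htop(T)$.
\end{theorem}

Theorem~\ref{thm:universal} applied to a one-point space gives a mixing homeomorphism of $\Ps$ that is uniquely ergodic. For $0<r<\infty$ it also gives mixing homeomorphisms of entropy $r$ with any prescribed finite number of ergodic measures of maximal entropy, including none: apply it to the one-point compactification of a disjoint union of strictly ergodic Cantor systems with suitable entropies. No result of \cite{BCO} is used in our proofs.

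\subsection{The pseudo-arc and its homeomorphisms}
The pseudo-arc was constructed by Knaster \cite{Knaster}, and again by Moise \cite{Moise} and Bing \cite{Bing48}. The characterization quoted above is due to Bing \cite{Bing51}. Although $\Ps$ contains no arc, it has many homeomorphisms. It is homogeneous \cite{Bing48}, and Lewis showed that it admits periodic homeomorphisms of all periods \cite{Lewis83} and that surjective self-maps of arc-like continua lift to its homeomorphisms \cite{Lewis84}. Irwin and Solecki \cite{IS} proved that any two maps of $\Ps$ onto an arc-like continuum agree, up to a small error, after a change of coordinates in $\Ps$. Such lifting and homogeneity results give no upper bound on entropy, and this is the main obstacle in Questions~\ref{q:1} and~\ref{q:2}.

\subsection{Flexibility of entropy and of invariant measures}
By the theorem of Jewett \cite{Jewett} and Krieger \cite{Krieger72}, every ergodic automorphism of a non-atomic standard probability space is isomorphic to a minimal, uniquely ergodic homeomorphism of the Cantor set. On manifolds, B\'eguin, Crovisier and Le Roux \cite{BCL} developed the Denjoy--Rees technique, which inserts prescribed measurable dynamics over a given base system. Among one-dimensional continua, Boro\'nski, Clark and Oprocha \cite{BClO} obtained minimal homeomorphisms of arbitrary entropy on certain hereditarily indecomposable continua that are not arc-like. Oprocha \cite{Oprocha} found a weakly mixing, completely scrambled homeomorphism of the Lelek fan. \v Cin\v c, Darji and Vejnar \cite{CDV} lift Cantor systems to that fan and to related spaces, preserving entropy and, under additional assumptions, mixing.

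\subsection{Work leading to the present results}
Henderson's map \cite{Henderson} gives a homeomorphism of $\Ps$ with zero entropy. Further examples of this kind were found by \v Cin\v c \cite{Cinc}, who points out that the variety of dynamics possible at a given value of entropy remains to be explored. Transitive homeomorphisms of $\Ps$ were constructed by Kennedy \cite{Kennedy91} and by Minc and Transue \cite{MT}; for mixing ones see also \cite{KO,CO}. They all have a transitive interval map as a factor, and their entropy is infinite by the work of Mouron \cite{Mouron}.

Two earlier results are closest to ours. Kennedy \cite{Kennedy89} proved that every homeomorphism of a suitably placed Cantor set extends to $\Ps$, with no upper bound on the entropy of the extension. Theorem~\ref{thm:embed} supplies the best possible bound in the aperiodic case. The authors of \cite{BCO}, who adapt the Denjoy--Rees technique, note that their method can insert countably many prescribed measures, provided that each is an extension of an odometer. Theorem~\ref{thm:universal} needs neither countability nor an odometer factor.

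\subsection{The main ingredients of the proof}
The results above will be deduced from the following theorem.

\begin{theorem}\label{thm:core}
Let $T$ be a homeomorphism of a zero-dimensional compact metric space $X$ with exactly one periodic point $*$, and assume that $*$ is not isolated. Put $\Xo=X\setminus\{*\}$. There are a homeomorphism $H$ of $\Ps$, a fixed point $p$ of $H$, and a continuous injection $\iota\colon\Xo\to\Ps\setminus\{p\}$ such that
\begin{enumerate}
\item $H\circ\iota=\iota\circ T$,
\item every $H$-invariant probability measure gives full measure to $\iota(\Xo)\cup\{p\}$,
\item if the orbit closure of $x\in\Xo$ contains $*$, then the orbit of $\iota(x)$ is dense in $\Ps$.
\end{enumerate}
\end{theorem}

We obtain $\Ps$ as an inverse limit of copies of the cone over $X$. The bonding maps almost commute with the cone of $T$, so a limit homeomorphism exists, as in Mioduszewski's work \cite{Mio}. For the limit to be arc-like, each bonding map should almost factor through an arc. When $X$ is one periodic orbit, Lewis \cite{Lewis83} found equivariant maps of the cone with this property, and they are also the starting point of \cite{BCO}. One may picture them as wrapping every leg of the cone along one tight spiral, which is almost invariant under rotations.

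The new step is to do this for a system that may have positive entropy and no eigenfunctions. Rokhlin towers are well known to produce approximate eigenfunctions. We use Krieger's markers \cite{Krieger82} to find finitely many of them that separate the atoms of a given partition by a distance \emph{independent of the error}. As a result, $T$ is close to a rotation of a torus of very large dimension, and the torus maps back to the cone almost equivariantly. A winding line in the torus then provides the spiral.

To control invariant measures, each bonding map also pushes all but a short piece of each leg to the ends of that leg, and the short piece drifts slowly along orbits. This use of slowly varying fibre maps is in the spirit of Anosov and Katok \cite{AK} and of Glasner and Weiss \cite{GW}. It takes the place of the Denjoy--Rees technique.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tools} treats crooked maps and approximate eigenfunctions. The bonding maps are built in Section~\ref{sec:spiral}. We prove Theorem~\ref{thm:core} in Section~\ref{sec:core} and the remaining results in Section~\ref{sec:final}. Appendix~\ref{sec:app} records a standard reduction to dimension zero.

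\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$ and $\TT^k=\R^k/\Z^k$. For $\xi\in\TT^k$, let $\|\xi\|$ be the largest of the distances from the coordinates of $\xi$ to $\Z$. The closed $\delta$-neighborhood of a set $E$ is denoted by $N_\delta(E)$, and $E$ is \emph{$\delta$-dense} if every point is within distance $\delta$ of a point of $E$. Distances between maps are uniform distances.

A \emph{continuum} is a nonempty compact connected metric space. It is \emph{arc-like} if it admits continuous maps to an interval with arbitrarily small fibres. It is \emph{hereditarily indecomposable} if, of any two intersecting subcontinua, one contains the other.

\begin{theorem}[Bing \cite{Bing51}]\label{thm:Bing}
Every nondegenerate, arc-like, hereditarily indecomposable continuum is homeomorphic to the pseudo-arc.
\end{theorem}

A \emph{system} $(X,T)$ is a homeomorphism $T$ of a nonempty compact metric space $X$. Orbits are two-sided: $\Orb(x)=\{T^ix:i\in\Z\}$. The system is \emph{topologically mixing} if for all nonempty open $U,V$ we have $T^nU\cap V\ne\emptyset$ for all large $n$. Measures are Borel probability measures. We use \cite{Walters} for standard ergodic theory.

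An invariant Borel set is \emph{universally full} if it has measure one for every invariant measure. A \emph{universal isomorphism} of two systems is an equivariant Borel isomorphism between universally full sets. It induces a bijection between invariant measures, under which corresponding measures are isomorphic. Hence it preserves the number of periodic points and, by the variational principle, the topological entropy. Recall that a Borel injection between standard Borel spaces is a Borel isomorphism onto a Borel set.

\begin{lem}\label{lem:stable}
Let $(Y,R)$ be a system and let $B\subset Y$ be a closed set with $\mu(B)<\eps$ for every $R$-invariant measure $\mu$. There is $\delta>0$ with the following property. If $(Z,H)$ is a system and $\pi\colon Z\to Y$ is continuous with $d(\pi H,R\pi)\le\delta$, then $\nu(\pi^{-1}B)<\eps$ for every $H$-invariant measure $\nu$.
\end{lem}

\begin{proof}
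Otherwise there are $H_j,\pi_j,\nu_j$ with $d(\pi_jH_j,R\pi_j)\to0$ such that the measures $\mu_j=(\pi_j)_*\nu_j$ satisfy $\mu_j(B)\ge\eps$. For every continuous $f\colon Y\to\R$,
\[
\int (f\circ R-f)\,d\mu_j=\int (f\circ R\circ\pi_j-f\circ\pi_j\circ H_j)\,d\nu_j\longrightarrow0.
\]
So a weak$^*$ limit point $\mu$ of $(\mu_j)$ is $R$-invariant. As $B$ is closed, $\mu(B)\ge\eps$, a contradiction.
\end{proof}

\section{Crookedness and approximate eigenfunctions}\label{sec:tools}

\begin{definition}
A continuous map $c\colon[0,1]\to[0,1]$ is \emph{$\delta$-crooked} if for all $a\le b$ there are $a\le a'\le b'\le b$ with $|c(a')-c(b)|\le\delta$ and $|c(b')-c(a)|\le\delta$.
\end{definition}

It is classical that $\delta$-crooked surjections exist for every $\delta>0$; see \cite{LM,MT}. Restricting to an interval between a preimage of $0$ and a preimage of $1$ and reparametrizing, we may require $c(0)=0$ and $c(1)=1$.

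\begin{lem}\label{lem:crooked}
If $c$ is $\delta$-crooked and $I,J\subset[0,1]$ are intersecting closed intervals, possibly degenerate, then $c(I)\subset N_\delta(c(J))$ or $c(J)\subset N_\delta(c(I))$.
\end{lem}

\begin{proof}
If not, then after exchanging $I$ and $J$ if necessary there are $a\in I$ and $b\in J$ with $c(a)<\min c(J)-\delta$ and $c(b)>\max c(I)+\delta$. Going from $a$ to $b$ we meet a point $a'$ with $|c(a')-c(b)|\le\delta$, and afterwards a point $b'$ with $|c(b')-c(a)|\le\delta$. Thus $a'\notin I$ and $b'\notin J$. Since $I\cup J$ is an interval, $b'\in I$. But then $a'$ lies between two points of $I$, a contradiction.
\end{proof}

\emph{From here to the end of Section~\ref{sec:core}, the system $(X,T)$, the point $*$ and the set $\Xo$ are as in Theorem~\ref{thm:core}.} For $E\subset X$ put
\[
\rho_E(x)=\inf\{|i|:T^ix\in E\}\in\N\cup\{\infty\}.
\]
Along an orbit that meets $E$, this function changes by at most $1$ at each step. If $E$ is clopen in $X$, or in $\Xo$, then so is $\{\rho_E=j\}$ for each $j\in\N$.

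\begin{definition}
A set $F\subset\Xo$ is \emph{$N$-separated} if $F\cap T^iF=\emptyset$ for $0<|i|<N$. It is an \emph{$N$-marker} if in addition it is clopen in $\Xo$ and $\rho_F<N$ on $\Xo$.
\end{definition}

The next statement is a locally compact form of Krieger's marker lemma \cite{Krieger82}.

\begin{lem}\label{lem:marker}
Every compact open $N$-separated set $U\subset\Xo$, possibly empty, is contained in an $N$-marker.
\end{lem}

\begin{proof}
As $\Xo$ contains no periodic point, it can be partitioned into countably many compact open $N$-separated sets $U_0=U,U_1,U_2,\dots$. Put $F_0=U_0$ and
\[
F_j=F_{j-1}\cup\{x\in U_j:\rho_{F_{j-1}}(x)\ge N\}.
\]
Each $F_j$ is compact, open and $N$-separated, and $\rho_{F_j}<N$ on $U_j$. The union $F$ of these sets satisfies $F\cap U_j=F_j\cap U_j$ for all $j$, so it is clopen in $\Xo$. Hence it is an $N$-marker.
\end{proof}

\begin{lem}\label{lem:levels}
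Let $\mu$ be a $T$-invariant measure.
\begin{enumerate}
\item If $F$ is an $N$-marker, then $\mu\{\rho_F=j\}\le2/N$ for all $j\in\N$.
\item If $K\subset X$ is Borel, then $\mu\{\rho_K=j\}\le 2/(j+1)$ for all $j\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\mu(F)\le1/N$ and $\{\rho_F=j\}\subset T^jF\cup T^{-j}F$. For (2), let $E_j$ be the set of points whose forward orbit first enters $K$ at time $j\ge0$. These sets are disjoint and $TE_{j+1}\subset E_j$, so $\mu(E_j)\le1/(j+1)$. The set $\{\rho_K=j\}$ is covered by $E_j$ and the analogous set for $T^{-1}$.
\end{proof}

\begin{definition}
A locally constant map $\theta\colon\Xo\to\TT^k$ is an \emph{$\eta$-eigenfunction with eigenvalue $\alpha\in\TT^k$} if $\|\theta(Tx)-\theta(x)-\alpha\|\le\eta$ for all $x\in\Xo$.
\end{definition}

In the following lemma the dimension $k$ depends on $\eta$, but the constant $1/4$ does not.

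\begin{lem}\label{lem:eigen}
Let $\mathcal A$ be a finite clopen partition of $X$ with at least two atoms, and let $\eta>0$. There are $k\ge1$ and an $\eta$-eigenfunction $\theta\colon\Xo\to\TT^k$ such that $\|\theta(x)-\theta(y)\|\ge1/4$ whenever $x,y\in\Xo$ lie in different atoms.
\end{lem}

\begin{proof}
We show that any two distinct points $x,y\in X$ have neighborhoods $U,V$ for which some $\eta$-eigenfunction $\vartheta\colon\Xo\to\TT^1$ satisfies
\[
\|\vartheta(x')-\vartheta(y')\|\ge1/4\qquad\text{for all }x'\in U\cap\Xo,\ y'\in V\cap\Xo.
\]
This suffices. Indeed, the pairs of points in different atoms form a compact subset of $X\times X$, which is covered by finitely many such sets $U\times V$. We take the corresponding functions $\vartheta$ as the coordinates of $\theta$. By symmetry there are two cases.

\emph{Case 1: $x\ne*$ and $y\notin\Orb(x)$.} Take an integer $N\ge1/\eta$ and a compact open neighborhood $U\subset\Xo$ of $x$ with $\rho_U(y)\ge N$. Put $V=\{\rho_U\ge N\}$ and $\vartheta=\min(\rho_U,N)/(2N)\bmod1$. This is an $\eta$-eigenfunction with eigenvalue $0$. It equals $0$ on $U$ and $1/2$ on $V\cap\Xo$.

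\emph{Case 2: $x\ne*$ and $y=T^mx$ with $m\ge1$.} Take an integer $N\ge\max(4m,1/\eta)$, a compact open $N$-separated neighborhood $U$ of $x$, and an $N$-marker $F\supset U$. For $z\in\Xo$ let
\[
a(z)=\min\{i\ge0:T^{-i}z\in F\},\qquad \ell(z)=a(z)+\min\{i\ge1:T^iz\in F\}.
\]
Both functions are finite and locally constant, and $\ell\ge N$. Put $\alpha=1/(2m)$, let $e(z)\in[0,1)$ be the fractional part of $\ell(z)\alpha$, and set
\[
\vartheta(z)=a(z)\Big(\alpha-\frac{e(z)}{\ell(z)}\Big)\bmod1.
\]
Then $\vartheta(Tz)-\vartheta(z)=\alpha-e(z)/\ell(z)$ in $\TT^1$. This is clear if $Tz\notin F$. If $Tz\in F$, it holds because $a(z)=\ell(z)-1$ and $\ell(z)\alpha-e(z)\in\Z$. So $\vartheta$ is a $(1/N)$-eigenfunction with eigenvalue $\alpha$. It vanishes on $U$, and on $V=T^mU$ it is within $m/N\le1/4$ of $m\alpha=1/2$.
\end{proof}

\section{The spiral technique}\label{sec:spiral}

Fix a metric $d_X\le1$ on $X$. Let $C$ be the cone over $X$, that is, $X\times[0,1]$ with $X\times\{0\}$ collapsed to a vertex $v$. We write $[x,s]$ for its points and call $s$ the \emph{height}. The topology of the continuum $C$ is given by the metric
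\[
d([x,s],[y,t])=|s-t|+\min(s,t)\,d_X(x,y).
\]
The distance between two points is at most the larger of their heights. Put
\[
R[x,s]=[Tx,s],\qquad u\cdot[x,s]=[x,us]\quad(0\le u\le1).
\]
For $y,y'\in C$ we have
\begin{equation}\label{eq:scale}
R(u\cdot y)=u\cdot Ry,\qquad d(u\cdot y,u'\cdot y')\le|u-u'|+d(y,y').
\end{equation}

We first join $v$ to the points $[x,1]$ by an almost equivariant family of paths, all of which follow one path $\Gamma$.

\begin{lem}\label{lem:spiral}
For every $\eps\in(0,1)$ there are $L\ge1$ and continuous maps
\[
S\colon\Xo\times[0,1]\to C,\qquad q\colon\Xo\times[0,1]\to[0,2],\qquad\Gamma\colon[0,2]\to C
\]
such that the following hold for all $x\in\Xo$ and $s\in[0,1]$.
\begin{itemize}
\item[\cA1.] $S(x,0)=v$, $S(x,1)=[x,1]$ and $q(x,s)\le2s$.
\item[\cA2.] The maps $S(x,\cdot)$ and $\Gamma$ are $L$-Lipschitz.
\item[\cA3.] $d(S(Tx,s),RS(x,s))\le\eps$.
\item[\cA4.] $d(S(x,s),\Gamma(q(x,s)))\le\eps$.
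\item[\cA5.] For each $y\in C$ there is a locally constant function $s_y\colon\Xo\to[0,1]$ with $d(S(z,s_y(z)),y)\le\eps$ for all $z\in\Xo$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\eta=\eps/20$. Choose a finite clopen partition $\mathcal A$ of $X$, with at least two atoms, such that $\diam A\le\eta$ and $\diam TA\le\eta$ for each atom $A$. Let $\theta\colon\Xo\to\TT^k$ be given by Lemma~\ref{lem:eigen}, and let $\alpha$ be its eigenvalue. For $\xi\in\TT^k$ define
\[
\Lambda(\xi)=\max\{0,\,1-8\dist(\xi,\theta(\Xo))\}.
\]
If $\Lambda(\xi)>0$, there are points $z\in\Xo$ with $\|\xi-\theta(z)\|<1/8$. They all lie in one atom, which we denote by $A(\xi)$.

Choose a point $z_A$ in each atom $A$. For $x\in\Xo$ let $z_A^x=x$ if $x\in A$, and $z_A^x=z_A$ otherwise. Define $D,D_x\colon\TT^k\to C$ by
\[
D(\xi)=[z_{A(\xi)},\Lambda(\xi)],\qquad D_x(\xi)=[z^x_{A(\xi)},\Lambda(\xi)],
\]
both values being $v$ when $\Lambda(\xi)=0$. Then
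\begin{equation}\label{eq:Dx}
d(D_x,D)\le\eta,\qquad D_x(\theta(x))=[x,1].
\end{equation}

\begin{claim}\label{cl:lip}
The maps $D$ and $D_x$ are $8$-Lipschitz, and $(x,\xi)\mapsto D_x(\xi)$ is continuous.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:lip}]
If $\Lambda(\xi)\Lambda(\xi')=0$ or $A(\xi)=A(\xi')$, the distance between the images of $\xi$ and $\xi'$ is $|\Lambda(\xi)-\Lambda(\xi')|\le8\|\xi-\xi'\|$. Otherwise
\[
\dist(\xi,\theta(\Xo))+\|\xi-\xi'\|+\dist(\xi',\theta(\Xo))\ge1/4,
\]
and the distance between the images is at most $\Lambda(\xi)+\Lambda(\xi')\le8\|\xi-\xi'\|$. Joint continuity follows, since $d(D_x,D_{x'})\le d_X(x,x')$ when $x,x'$ lie in the same atom.
\end{proof}

\begin{claim}\label{cl:equiv}
If $\|\xi'-\xi-\alpha\|\le\eta$, then $d(D_{Tx}(\xi'),RD_x(\xi))\le18\eta$ for all $x\in\Xo$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:equiv}]
For each $z\in\Xo$ the numbers $\|\xi-\theta(z)\|$ and $\|\xi'-\theta(Tz)\|$ differ by at most $2\eta$. Since $T\Xo=\Xo$, we get $|\Lambda(\xi)-\Lambda(\xi')|\le16\eta$. If both $\Lambda(\xi)$ and $\Lambda(\xi')$ are at most $16\eta$, we are done. Otherwise, for some $z$ one of the two numbers is less than $1/8-2\eta$, so both are less than $1/8$. Then $z\in A(\xi)$ and $Tz\in A(\xi')$, whence
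\[
d_X\big(Tz^x_{A(\xi)},z^{Tx}_{A(\xi')}\big)\le\diam TA(\xi)+\diam A(\xi')\le2\eta.
\]
The claim follows from the formula for $d$.
\end{proof}

Fix an integer $m\ge1/\eta$ and put $\omega=(m,m^2,\dots,m^k)\in\Z^k$. For each $\xi\in\TT^k$ there is a number $\tau(\xi)$ with
\begin{equation}\label{eq:tau}
0\le\tau(\xi)\le\eta,\qquad\|\tau(\xi)\omega-\xi\|\le\eta.
\end{equation}
Indeed, choose $e_j\in\{0,\dots,m-1\}$ so that the $j$-th coordinate of $\xi$ lies in $[e_j/m,(e_j+1)/m)$, and put $\tau(\xi)=\sum_{j=1}^ke_jm^{-j-1}$. Then $m^j\tau(\xi)\bmod1$ lies in the same interval. Now define
\begin{align*}
S(x,s)&=s\cdot D_x(\theta(x)+s\omega),\\
\Gamma(t)&=\min(t,1)\cdot D(t\omega),\\
q(x,s)&=s+\min\{s,\tau(\theta(x))\}.
\end{align*}
These maps are continuous, by Claim~\ref{cl:lip} and because $\theta$ is locally constant.

Condition \cA1 follows from \eqref{eq:Dx} and $\omega\in\Z^k$. By \eqref{eq:scale} and Claim~\ref{cl:lip}, condition \cA2 holds with $L=1+8m^k$. Condition \cA3 follows from \eqref{eq:scale} and Claim~\ref{cl:equiv}, applied to $\xi=\theta(x)+s\omega$ and $\xi'=\theta(Tx)+s\omega$.

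To check \cA4, write $\tau=\tau(\theta(x))$. If $s\le\tau$, both points have height at most $2\eta$. If $s>\tau$, then $q(x,s)=s+\tau$, and \eqref{eq:scale}--\eqref{eq:tau} with Claim~\ref{cl:lip} give
\[
d(S(x,s),\Gamma(s+\tau))\le\eta+d\big(D_x(\theta(x)+s\omega),D(\tau\omega+s\omega)\big)\le10\eta.
\]

For \cA5, let $y=[w,u]$. Since $*$ is not isolated, the atom of $w$ contains a point $w'\in\Xo$. Put $u'=\min(u,1-\eta)$ and
\[
s_y(z)=u'+\tau\big(\theta(w')-\theta(z)-u'\omega\big).
\]
This function is locally constant with values in $[0,1]$. It satisfies $|s_y(z)-u|\le\eta$ and $\|\theta(z)+s_y(z)\omega-\theta(w')\|\le\eta$. Also $d(D_z(\theta(w')),[w,1])\le\eta$. Therefore $d(S(z,s_y(z)),y)\le\eta+8\eta+\eta\le\eps$.
\end{proof}

The bonding maps are obtained by reparametrizing these paths.

\begin{lem}\label{lem:main}
Let $\eps\in(0,1)$ and let $K\subset\Xo$ be compact. There are continuous maps $g\colon C\to C$ and $Q\colon C\to[0,2]$, a closed set $B\subset C$ and a compact set $K'\subset\Xo$ with the following properties.
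\begin{itemize}
\item[\cB1.] $g[x,1]=[x,1]$ for $x\in K$, and $g[*,t]=v$ for all $t$. In particular $g(v)=v$.
\item[\cB2.] $d(gR,Rg)\le\eps$ and $d(gR^{-1},R^{-1}g)\le\eps$.
\item[\cB3.] If $Q(y)=Q(y')$, then $d(g(y),g(y'))\le\eps$.
\item[\cB4.] If $E,E'$ are intersecting subcontinua of $C$, then $g(E)\subset N_\eps(g(E'))$ or $g(E')\subset N_\eps(g(E))$.
\item[\cB5.] Every $R$-invariant measure gives $B$ measure less than $\eps$, and $g[x,t]\in\{v,[x,1]\}$ whenever $[x,t]\notin B$.
\item[\cB6.] If $x\in K$ and $*\in\overline{\Orb(x)}$, then $\{g[z,1]:z\in\Orb(x)\cap K'\}$ is $\eps$-dense in $C$.
\end{itemize}
\end{lem}

\begin{proof}
Enlarging $K$, we may assume that it is compact and open. We make the following choices, in this order.
\begin{enumerate}
\item Take $\eps_0\in(0,\eps/4]$ such that $d(y,y')\le2\eps_0$ implies $d(R^{-1}y,R^{-1}y')\le\eps$. Let $S,q,\Gamma,L$ be given by Lemma~\ref{lem:spiral} for $\eps_0$.
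\item Put $\delta=\eps_0/L$, and take a $\delta$-crooked map $c$ with $c(0)=0$ and $c(1)=1$.
\item Take an $\eps_0$-dense set $\{y_1,\dots,y_l\}\subset C$. Composing the functions of \cA5 with a right inverse of $c$, we get locally constant $u_i\colon\Xo\to[0,1]$ with $c\circ u_i=s_{y_i}$.
\item Put $\gamma=\eps/32$. Take an integer $N>8/\eps$ such that
\begin{equation}\label{eq:N}
|s-s'|\le\frac1N+\frac1{4N\gamma}\quad\Longrightarrow\quad|c(s)-c(s')|\le\delta,
\end{equation}
and take an $N$-marker $F$.
\item Take an integer $M>4(l+1)N/\eps$. Put $M'=M+(l+1)N$ and $K'=\{\rho_K\le M'\}$. This is a compact open subset of $\Xo$.
\end{enumerate}

For $x\in\Xo$ let $b(x)=\frac14+\frac{\rho_F(x)}{4N}\in[\frac14,\frac12)$, and put
\[
\kappa(x,t)=\begin{cases}0&\text{if }t\le b(x),\\ (t-b(x))/\gamma&\text{if }b(x)\le t\le b(x)+\gamma,\\ 1&\text{if }t\ge b(x)+\gamma.\end{cases}
\]
Then $\kappa$ is continuous, $\kappa(x,0)=0$, $\kappa(x,1)=1$ and $|\kappa(Tx,t)-\kappa(x,t)|\le1/(4N\gamma)$. Next put
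\[
f(x)=\begin{cases}1&\text{if }\rho_K(x)\le M,\\ u_i(x)&\text{if }\rho_K(x)=M+iN,\ 1\le i\le l,\\ 0&\text{otherwise,}\end{cases}
\qquad
\lambda(x)=\max_{j\in\Z}\Big(f(T^jx)-\frac{|j|}N\Big).
\]
Only the terms with $|j|<N$ matter, so $\lambda$ is locally constant. It takes values in $[0,1]$, equals $1$ on $\{\rho_K\le M\}$, vanishes outside $K'$, and satisfies $|\lambda(Tx)-\lambda(x)|\le1/N$.

For $x\in\Xo$ define
\[
\varphi(x,t)=c\big(\lambda(x)\kappa(x,t)\big),\qquad g[x,t]=S(x,\varphi(x,t)),\qquad Q[x,t]=q(x,\varphi(x,t)),
\]
and put $g[*,t]=v$ and $Q[*,t]=0$. If $t=0$ or $x\notin K'$, then $g[x,t]=v$ and $Q[x,t]=0$. Since $K'$ is clopen in $X$, the maps $g$ and $Q$ are well defined and continuous on $C$. By \cA4,
\begin{equation}\label{eq:factor}
d(g,\Gamma\circ Q)\le\eps_0.
\end{equation}
This gives \cB3, and \cB1 follows from \cA1.

\smallskip
\emph{Proof of \cB2.} By \eqref{eq:N} we have $|\varphi(Tx,t)-\varphi(x,t)|\le\delta$. So \cA2 and \cA3 give $d(gR,Rg)\le2\eps_0$. Equivalently $d(g,RgR^{-1})\le2\eps_0$, and the choice of $\eps_0$ gives $d(R^{-1}g,gR^{-1})\le\eps$.

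\smallskip
\emph{Proof of \cB4.} Suppose first that both intervals $Q(E)$ and $Q(E')$ meet $[0,2\delta]$. Then the one with the smaller right endpoint lies in the $2\delta$-neighborhood of the other. By \cA2 and \eqref{eq:factor}, one of $g(E),g(E')$ lies in the $4\eps_0$-neighborhood of the other, as required.

Suppose now that this is not the case, and take $[x,t_0]\in E\cap E'$. Then $Q[x,t_0]>0$, so $x\in\Xo$ and $t_0>0$. Put
\[
I=\{t:[x,t]\in E\},\qquad I'=\{t:[x,t]\in E'\}.
\]
These are closed intervals. Indeed, if $v\notin E$, then $E=\{[x,t]:t\in I\}$ because $X$ is totally disconnected. If $v\in E$, suppose that $0<s<t$ with $s\notin I$ and $t\in I$. Then $E$ misses $U\times\{s\}$ for some clopen neighborhood $U$ of $x$, and $E\cap(U\times(s,1])$ is a nonempty proper clopen subset of $E$, which is impossible. The same applies to $E'$.

Apply Lemma~\ref{lem:crooked} to the images of $I$ and $I'$ under $t\mapsto\lambda(x)\kappa(x,t)$. After exchanging $E$ and $E'$ if necessary, we get $\varphi(x,I)\subset N_\delta(\varphi(x,I'))$. If $v\in E$, then $0\in Q(E)$ and $0\in\varphi(x,I)$, so $\varphi(x,t')\le\delta$ for some $t'\in I'$. By \cA1 this gives $Q[x,t']\le2\delta$, which is the case already treated. Hence $v\notin E$ and $E=\{[x,t]:t\in I\}$. Now \cA2 gives $g(E)\subset N_{\eps_0}(g(E'))$.

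\smallskip
\emph{Proof of \cB5.} Let $B=B'\cup B''$, where
\begin{align*}
B'&=\{[x,t]:x\in K',\ b(x)\le t\le b(x)+\gamma\},\\
B''&=\{[x,t]:M<\rho_K(x)\le M',\ t\ge1/4\}.
\end{align*}
Both sets are compact and miss $v$. Let $[x,t]\notin B$ and $g[x,t]\ne v$. Then $x\in K'$ and $\kappa(x,t)\ne0$. As $[x,t]\notin B'$, we have $\kappa(x,t)=1$ and $t\ge1/4$. As $[x,t]\notin B''$, we have $\rho_K(x)\le M$. So $\varphi(x,t)=1$ and $g[x,t]=[x,1]$.

Since $R$ preserves height, an ergodic $R$-invariant measure is either the point mass at $v$, or a copy of a $T$-invariant measure at some fixed height $t>0$. At a fixed height, the condition defining $B'$ allows at most $4N\gamma+1$ values of $\rho_F(x)$. By Lemma~\ref{lem:levels}, the measure of $B$ is at most
\[
(4N\gamma+1)\frac2N+(l+1)N\frac2M<\frac\eps4+\frac\eps4+\frac\eps2=\eps.
\]
By ergodic decomposition, the same bound holds for all invariant measures.

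\smallskip
\emph{Proof of \cB6.} As $X\setminus K'$ is a neighborhood of $*$, there is $w\in\Orb(x)$ with $M'<\rho_K(w)<\infty$. Write $w=T^{\sigma\rho_K(w)}w_0$ with $w_0\in K$ and $\sigma\in\{1,-1\}$. Since $\rho_K$ changes by at most $1$ at each step, $\rho_K(T^{\sigma j}w_0)=j$ for $0\le j\le M'$.

For $1\le i\le l$ put $z_i=T^{\sigma(M+iN)}w_0\in\Orb(x)\cap K'$. Then $f(T^jz_i)=0$ for $0<|j|<N$, so $\lambda(z_i)=u_i(z_i)$. Hence $g[z_i,1]=S(z_i,s_{y_i}(z_i))$, which is within $\eps_0$ of $y_i$. These points form a $2\eps_0$-dense set.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:core}

We define $\delta_n,\eps_n,K_n$ and $g_n,Q_n,B_n,K_n'$ for $n\ge1$ by induction. Write $g_{k,n}=g_k\circ\dots\circ g_{n-1}$ for $k<n$ and $g_{n,n}=\id$, and put $K_0=K_0'=\emptyset$. When all objects with index less than $n$ are known, choose $\delta_n\in(0,1]$, then $\eps_n\in(0,2^{-n}]$, and then $K_n$, so that the following hold.
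\begin{itemize}
\item[\cC1.] If $d(y,y')\le\delta_n$, then $d(g_{k,n}R^\sigma y,g_{k,n}R^\sigma y')\le2^{-n}$ for $k\le n$ and $\sigma=\pm1$.
\item[\cC2.] If $n>1$, then $\delta_n$ satisfies the conclusion of Lemma~\ref{lem:stable} for $(C,R)$, the set $B_{n-1}$ and the number $\eps_{n-1}$.
\item[\cC3.] If $d(y,y')\le\eps_n$, then $d(g_{k,n}y,g_{k,n}y')\le2^{-n}\delta_k$ for $k\le n$.
\item[\cC4.] $K_n=K_{n-1}\cup K'_{n-1}\cup\{x:d_X(x,*)\ge1/n\}$.
\end{itemize}
This is possible by uniform continuity and by \cB5 at step $n-1$. Let $g_n,Q_n,B_n,K'_n$ be given by Lemma~\ref{lem:main} for $\eps_n$ and $K_n$. Define the continuum
\[
P=\varprojlim(C,g_n)=\{(y_1,y_2,\dots):y_n\in C,\ y_n=g_n(y_{n+1})\text{ for all }n\ge1\},
\]
with projections $\pi_n(y)=y_n$ and metric $d_P(y,y')=\sum_k2^{-k}d(y_k,y'_k)$. By \cC3,
\begin{equation}\label{eq:small}
d(y_n,y'_n)\le\eps_n\quad\Longrightarrow\quad d_P(y,y')\le2^{1-n}\qquad(y,y'\in P).
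\end{equation}

By \cB1 the point $p=(v,v,\dots)$ lies in $P$. Also by \cB1, for each $x\in\Xo$ there is a unique point $\iota(x)\in P$ such that
\begin{equation}\label{eq:iota}
\pi_n(\iota(x))=[x,1]\qquad\text{whenever }x\in K_n.
\end{equation}
The map $\iota\colon\Xo\to P\setminus\{p\}$ is injective. It is continuous on each $K_n$, and the interiors of these sets cover $\Xo$, so it is continuous.

\subsection{Properties of the limit}

\begin{lem}\label{lem:pseudo}
The continuum $P$ is a pseudo-arc.
\end{lem}

\begin{proof}
It is nondegenerate because $\Xo\ne\emptyset$. By \cB3 and \eqref{eq:small}, the fibres of $Q_n\circ\pi_{n+1}\colon P\to[0,2]$ have diameter at most $2^{1-n}$. So $P$ is arc-like.

Let $E,E'$ be intersecting subcontinua of $P$. By \cB4, applied to $\pi_{n+1}(E)$ and $\pi_{n+1}(E')$, one of $\pi_n(E),\pi_n(E')$ lies in the $\eps_n$-neighborhood of the other. By \eqref{eq:small}, one of $E,E'$ lies in the $2^{1-n}$-neighborhood of the other. The same alternative occurs for infinitely many $n$, so $E\subset E'$ or $E'\subset E$. Now apply Theorem~\ref{thm:Bing}.
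\end{proof}

\begin{lem}\label{lem:H}
There is a homeomorphism $H$ of $P$ such that $H(p)=p$, $H\circ\iota=\iota\circ T$, and $d(\pi_nH,R\pi_n)\le\delta_n$ for all $n$.
\end{lem}

\begin{proof}
Let $\sigma=\pm1$ and $k\le n$. Since $\pi_n=g_n\pi_{n+1}$, conditions \cB2 and \cC3 give
\[
d(g_{k,n+1}R^\sigma\pi_{n+1},\,g_{k,n}R^\sigma\pi_n)\le2^{-n}\delta_k.
\]
Hence $g_{k,n}R^\sigma\pi_n$ converges uniformly as $n\to\infty$. The limits for different $k$ are compatible with the bonding maps, so they define a continuous map $H_\sigma\colon P\to P$ with
\begin{equation}\label{eq:H}
\pi_kH_\sigma=\lim_{n\to\infty}g_{k,n}R^\sigma\pi_n,\qquad d(\pi_kH_\sigma,R^\sigma\pi_k)\le\sum_{n\ge k}2^{-n}\delta_k\le\delta_k.
\end{equation}
Apply \cC1 to the inequality $d(\pi_nH_\sigma,R^\sigma\pi_n)\le\delta_n$. It gives
\[
d(g_{k,n}R^{-\sigma}\pi_nH_\sigma,\,\pi_k)\le2^{-n}.
\]
Letting $n\to\infty$ we obtain $\pi_kH_{-\sigma}H_\sigma=\pi_k$ for all $k$. So $H=H_1$ is a homeomorphism with inverse $H_{-1}$. It fixes $p$ by \eqref{eq:H}. For $x\in\Xo$ and large $n$, \eqref{eq:iota} gives $g_{k,n}R\pi_n\iota(x)=g_{k,n}[Tx,1]=\pi_k\iota(Tx)$. Thus $H\iota(x)=\iota(Tx)$.
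\end{proof}

\begin{lem}\label{lem:full}
The set $\iota(\Xo)\cup\{p\}$ is universally full for $H$.
\end{lem}

\begin{proof}
This set is invariant and $\sigma$-compact. Let $\nu$ be an $H$-invariant measure. By \cC2 and Lemma~\ref{lem:H},
\[
\nu(\pi_{n+1}^{-1}B_n)<\eps_n\le2^{-n}.
\]
By the Borel--Cantelli lemma, $\nu$-almost every $y$ satisfies $y_{n+1}\notin B_n$ for all large $n$. Take such a point $y\ne p$. As $g_n(v)=v$, we also have $y_n\ne v$ for all large $n$. For these $n$ write $y_n=[x_n,t_n]$ with $t_n>0$. Condition \cB5 gives $y_n=g_n(y_{n+1})=[x_{n+1},1]$. So there is $x\in X$ with $y_n=[x,1]$ for all large $n$. By \cB1 we have $x\ne*$, and therefore $y=\iota(x)$.
\end{proof}

\begin{lem}\label{lem:dense}
If $x\in\Xo$ and $*\in\overline{\Orb(x)}$, then $\iota(\Orb(x))$ is dense in $P$.
\end{lem}

\begin{proof}
Let $y\in P$, and let $n$ be so large that $x\in K_n$. By \cB6 there is $z\in\Orb(x)\cap K_n'$ with $d(g_n[z,1],y_n)\le\eps_n$. As $z\in K_{n+1}$, we have $\pi_n\iota(z)=g_n[z,1]$. So $d_P(\iota(z),y)\le2^{1-n}$ by \eqref{eq:small}.
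\end{proof}

Lemmas~\ref{lem:pseudo}--\ref{lem:dense} prove Theorem~\ref{thm:core}.\qed

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:universal} and \ref{thm:embed}}\label{sec:final}

Mixing and full support are both obtained by a suitable choice of the system to which Theorem~\ref{thm:core} is applied. For mixing we attach a bounded density shift, in the sense of \cite{Stanley}, that carries no new invariant measure.

\begin{lem}\label{lem:mixing}
Theorem~\ref{thm:core} holds whether or not $*$ is isolated, and $H$ can always be chosen topologically mixing.
\end{lem}

\begin{proof}
Let $\Sigma\subset\{0,1\}^\Z$ be the subshift of sequences in which, for every $n$, each block of length $n$ contains at most $\sqrt n$ ones. Its only invariant measure is the point mass at the zero sequence $\mathbf 0$, so $\mathbf 0$ is its only periodic point. Sequences with a single $1$ show that $\mathbf 0$ is not isolated.

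Let $u,u'$ be words of $\Sigma$ containing $a$ ones in total, and let $j\ge a^2$. Then $\dots00u0^ju'00\dots$ belongs to $\Sigma$. Indeed, a block that meets both $u$ and $u'$ has length greater than $a^2$, and the ones in any other block lie in a subword of $u$ or $u'$ that is no longer than the block. Hence $\Sigma$ is topologically mixing, and in particular it has a dense orbit.

Let $\widetilde X$ be the disjoint union of $X$ and $\Sigma$ with $*$ and $\mathbf 0$ identified. This is a zero-dimensional system whose only periodic point is not isolated, and $X$ is universally full in it. Apply Theorem~\ref{thm:core} to $\widetilde X$. The map $\iota$, extended by $*\mapsto p$, is a universal isomorphism from $\widetilde X$ to $(\Ps,H)$. Hence the restriction of $\iota$ to $\Xo$ satisfies (1)--(3).

By (3) for $\widetilde X$, the set $\iota(\Sigma\setminus\{\mathbf 0\})$ is dense in $\Ps$. So if $U,V\subset\Ps$ are nonempty and open, then $\iota^{-1}(U)\cap\Sigma$ and $\iota^{-1}(V)\cap\Sigma$ are nonempty open subsets of $\Sigma$. Since $\Sigma$ is mixing, $H^nU\cap V\ne\emptyset$ for all large $n$.
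\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Add an isolated fixed point $*$ to $Z$ and apply Lemma~\ref{lem:mixing}. As $\Xo=Z$ is compact, $\iota$ is an embedding. The ergodic measures of $H$ are as stated by (2), and the variational principle gives $\htop(H)=\htop(T)$.
\end{proof}

For full support we need almost every orbit to approach the fixed point.

\begin{lem}\label{lem:support}
Let $(X,T)$ be a zero-dimensional system with exactly one periodic point $*$. It is universally isomorphic to a zero-dimensional system $(X',T')$ with exactly one periodic point $*'$, such that $*'$ lies in the orbit closure of every point of some universally full set.
\end{lem}

\begin{proof}
Lemmas~\ref{lem:marker} and~\ref{lem:levels} did not use the assumption that $*$ is not isolated. For $k\ge1$ let $F_k$ be a $4^k$-marker, and for $x\in\Xo$ put
\[
\beta(x)=\sup_{k\ge1}\max\{0,k-\rho_{F_k}(x)\}\in\N\cup\{\infty\}.
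\]
This function is lower semicontinuous, and $\beta(T^{\pm1}x)\le\beta(x)+1$. It is unbounded on every orbit in $\Xo$, because every such orbit meets every $F_k$. The set $G=\{x\in\Xo:\beta(x)<\infty\}$ is invariant and Borel. For every invariant measure $\mu$ we have $\mu\{\rho_{F_k}<k\}\le2k/4^k$, so $G\cup\{*\}$ is universally full by the Borel--Cantelli lemma.

The space $\Omega=\{w\in\N^\Z:|w_{i+1}-w_i|\le1\text{ for all }i\}$ is locally compact and zero-dimensional. Define an equivariant Borel injection
\[
e\colon G\to\Xo\times\Omega,\qquad e(x)=\big(x,(\beta(T^ix))_{i\in\Z}\big),
\]
where $\Xo\times\Omega$ carries the product of $T$ and the shift. Let $Y$ be the closure of $e(G)$ in $\Xo\times\Omega$. Let $X'=Y\cup\{*'\}$ be its one-point compactification, with the induced homeomorphism $T'$. This is a zero-dimensional system whose only periodic point is $*'$. Since $\beta$ is unbounded on orbits, the orbit closure of each point of $e(G)$ contains $*'$. It remains to show that $Y\setminus e(G)$ is null for every $T'$-invariant measure.

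Let $(x,w)=\lim e(x_n)$ belong to $Y\setminus e(G)$. By lower semicontinuity $\beta(T^ix)\le w_i$ for all $i$, and one of these inequalities is strict. Replacing $(x,w)$ by an iterate, assume $\beta(x)<w_0$. For large $n$ there is $k_n$ with
\[
w_0=\beta(x_n)=k_n-\rho_{F_{k_n}}(x_n).
\]
Each $\rho_{F_k}$ is locally constant on $\Xo$ and $\beta(x)<w_0$, so $k_n\to\infty$. Passing to a subsequence, we find $\sigma\in\{1,-1\}$ with $T^{\sigma(k_n-w_0)}x_n\in F_{k_n}$ for all $n$. Then $\beta(T^{\sigma j}x_n)\ge w_0+j$ for $0\le j\le k_n-w_0$. In the limit, $w_{\sigma j}\ge w_0+j$ for all $j\ge0$.

Thus every point of $Y\setminus e(G)$ converges to $*'$ under iteration of $T'$ or of its inverse. By the Poincar\'e recurrence theorem, this set is null for every invariant measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Lemma~\ref{lem:zerodim} and Lemma~\ref{lem:support}, the given system is universally isomorphic to a zero-dimensional system $(X,T)$ with exactly one periodic point $*$, in which $*$ lies in the orbit closure of every point of a universally full set $W$. Let $H,p,\iota$ be given by Lemma~\ref{lem:mixing}. Then $H$ is topologically mixing, and by (1) and (2) the map $\iota$, extended by $*\mapsto p$, is a universal isomorphism.

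Let $\nu$ be an $H$-invariant measure other than the point mass at $p$. Then $\nu(\iota(W\setminus\{*\}))>0$, so the support of $\nu$ meets $\iota(W\setminus\{*\})$. By (3) it contains a point with dense orbit. Being closed and invariant, it equals $\Ps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:JK}]
By the Jewett--Krieger theorem, $S$ is isomorphic to a minimal, uniquely ergodic homeomorphism of the Cantor set, which has no periodic points. Add an isolated fixed point and apply Theorem~\ref{thm:universal}. The formula for the entropy follows from the variational principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:JK} to a Bernoulli shift of entropy $r$ if $0<r\le\infty$, and to an irrational rotation if $r=0$.
\end{proof}

\begin{remark}
The absence of periodic points in $\Xo$ is needed for the markers. We do not know whether Theorems~\ref{thm:universal} and~\ref{thm:embed} extend to systems with many periodic points, such as the full shift on two symbols. So Question~\ref{q:2} is answered here only for homeomorphisms with one periodic point.
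\end{remark}

\appendix

\section{Reduction to dimension zero}\label{sec:app}

The material of this appendix is known; see \cite[Fact 2.2 and Remark 2.5]{BD}. It is needed only for Theorem~\ref{thm:universal} on spaces of positive dimension.

\begin{theorem}[Kulesza \cite{Kulesza}; see also {\cite[Lemma 6]{QS}}]\label{thm:Kulesza}
Let $(Y,T)$ be a finite-dimensional system whose periodic points form a zero-dimensional set. For each $\delta>0$ there is a finite partition of $Y$ into sets of diameter less than $\delta$ whose boundaries are null for all invariant measures.
\end{theorem}

\begin{lem}\label{lem:zerodim}
A finite-dimensional system $(Y,T)$ with exactly one periodic point is universally isomorphic to a zero-dimensional system with exactly one periodic point.
\end{lem}

\begin{proof}
Let $\mathcal A_k$ be a partition given by Theorem~\ref{thm:Kulesza} for $\delta=1/k$. The set $Y_0$ of points whose orbits avoid the boundaries of all atoms of all $\mathcal A_k$ is universally full. The \emph{name} of $y\in Y_0$ is the array $(A_{k,i})$ with $T^iy\in A_{k,i}\in\mathcal A_k$. Let $X$ be the closure of the set of names in $\prod_k\mathcal A_k^\Z$, with the shift in $i$. This is a zero-dimensional system.

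For each array $(A_{k,i})\in X$ there is a point $y\in Y$ with $T^iy\in\overline{A_{k,i}}$ for all $k,i$, by compactness. It is unique and depends continuously on the array, because the diameters tend to zero. This defines a continuous equivariant map $\pi\colon X\to Y$. The only preimage of a point of $Y_0$ is its name. The set $\pi^{-1}(Y_0)$ is universally full, so $\pi$ restricts to a universal isomorphism. In particular $X$ has exactly one periodic point.
\end{proof}

\end{document}
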